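\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{Heilbronn's problem for simplices with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the higher dimensional Heilbronn functions by gluing small simplices whose spans almost meet. For fixed $4\le k\le d+1$, every set of $n$ points in $[0,1]^d$ spans
\begin{itemize}
\item a $k$-vertex simplex of volume at most $C_d n^{-\frac{k-1}{d}-\frac{\lfloor k/2\rfloor-1}{d^2}}$, so the packing bound is not sharp for any $k\ge4$,
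\item a $k$-vertex simplex of volume at most $C_d n^{-\frac{k-1}{d}-\frac{k\log_2(k/16)}{2d^2}}$.
\end{itemize}
For well-distributed sets and $4\le k\le d/2$ we show that the correction to the packing exponent has order exactly $k^2/d^2$.
\end{abstract}

\section{Introduction}

How large can the smallest triangle spanned by $n$ points of the unit square be? Write $\Delta(n)$ for the answer to this question of Heilbronn. The current bounds are
$$
n^{-2+\eta}\lesssim \Delta(n)\le n^{-\frac76+o(1)}.
$$
The upper bound is due to Cohen, Pohoata and Zakharov \cite{CPZ}, following work of Roth \cite{R}, Schmidt \cite{S} and Koml\'os--Pintz--Szemer\'edi \cite{KPS}. The lower bound, with a small constant $\eta>0$, was recently announced in \cite{O}.

This note concerns simplices in higher dimensions. For $1\le k\le d+1$, let $\Delta_{k,d}(n)$ be the least $\Delta$ such that every $n$-point subset of $[0,1]^d$ has $k$ points whose convex hull has $(k-1)$-dimensional volume at most $\Delta$. By convention $\Delta_{1,d}=1$. A random construction and a partition into small cubes give
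\begin{equation}\label{easy}
n^{-\frac{k-1}{d-k+2}}\lesssim \Delta_{k,d}(n)\lesssim n^{-\frac{k-1}{d}}.
\end{equation}
We call the right hand side the packing bound. Extending a result of Brass \cite{B}, Lefmann \cite{L} showed that for even $k$
\begin{equation}\label{lef}
\Delta_{k,d}(n)\lesssim n^{-\frac{k-1}{d}-\frac{k-2}{2d(d-1)}}.
\end{equation}
Zakharov \cite{Z} projected the point set away from a small simplex and obtained
\begin{equation}\label{zak}
\Delta_{k,d}(Cn)\le C\,\Delta_{\ell,d}(n)\,\Delta_{k-\ell,d-\ell}(n).
\end{equation}
This adds $k^2/(8d^2)$ to the packing exponent when $3\sqrt d\le k\le d$, and it gives $\Delta_{d+1,d}(n)\lesssim n^{-\log d+6}$. Maldague, Wang and Zakharov \cite{MWZ} improved the packing bound for triangles in $\R^3$.

The two simplices in (\ref{zak}) are joined by a long edge. That edge costs about $1/d$ in the exponent, which outweighs the gain when $k\le c\sqrt d$. In this range (\ref{lef}) has remained the best bound, and nothing beyond (\ref{easy}) was known for odd $k$. Our main result joins simplices without this loss.

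\begin{theorem}\label{main}
Fix integers $1\le k\le d$, $m\ge1$ and $r\ge0$ with $mk+r\le d+1$. There is a constant $C=C(d)$ such that for all $n\ge d+1$ and $n'\ge Cn$,
\begin{equation}\label{eqmain}
\Delta_{mk+r,d}(n')\le C\,\Delta_{k,d}(n)^m\, n^{-\frac{m-1}{d+1-k}-\frac rd}.
\end{equation}
\end{theorem}

The case $k=2$, $r=0$ recovers (\ref{lef}), and our proof generalizes the idea behind that bound, which is to look for short segments that are almost parallel. One application of Theorem \ref{main} already covers odd numbers of vertices.

\begin{cor}\label{cor1}
Let $4\le k\le d+1$ and $a=\lfloor k/2\rfloor$. Then
$$
\Delta_{k,d}(n)\lesssim n^{-\frac{k-1}{d}-\frac{a-1}{d(d+1-a)}}.
$$
\end{cor}

So the packing bound can be improved by a power of $n$ in every dimension as soon as $k\ge4$. For even $k\ge6$ the exponent is strictly better than (\ref{lef}). Corollary \ref{cor1} can also be fed into (\ref{zak}). For example, together with the bound $\Delta_{6,5}(n)\lesssim n^{-33/20}$ from \cite{Z} it gives $\Delta_{11,10}(n)\lesssim n^{-371/180}$, where the same route previously gave $n^{-41/20}$.

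We gain more by iterating Theorem \ref{main}. The repeated pairing is in the spirit of Wagner's generalized birthday algorithm \cite{W}.

\begin{cor}\label{cor2}
For $2\le k\le d+1$ put
$$
T(k)=\sum_{i=1}^{\lfloor\log_2k\rfloor}2^{i-1}\left(\lfloor k/2^i\rfloor-1\right).
$$
Then $\Delta_{k,d}(n)\lesssim n^{-\frac{k-1}{d}-\frac{T(k)}{d^2}}$, and $T(k)\ge\frac k2\log_2\frac k{16}$.
\end{cor}

For large $k\le c\sqrt d$ this multiplies the best known saving in the exponent by a factor of about $\log_2k$. The lower bound in (\ref{easy}) leaves room for a saving of order $k^2/d^2$, and we can reach that order for evenly spread sets. Let $n=q^d$ and cut $[0,1]^d$ into $n$ cells of side $1/q$. As in Beck's work \cite{Be} in the plane, we consider sets with exactly one point in each cell, and we call them \emph{well-distributed}. Define $\Delta^*_{k,d}(n)$ in the same way as $\Delta_{k,d}(n)$, using only such sets.

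\begin{theorem}\label{hom}
For $4\le k\le d+1$ and $n=q^d$ with $q$ large,
$$
n^{-\frac{k-1}{d-k+2}}\lesssim\Delta^*_{k,d}(n)\lesssim n^{-\frac{k-1}{d}-\frac{k^2}{16d^2}}.
$$
\end{theorem}

When $k\le d/2$ we have $\frac{k-1}{d-k+2}\le\frac{k-1}d+\frac{2k^2}{d^2}$. The correction to the packing exponent is therefore determined up to a factor of $32$ throughout this range.

These results fall short of the central questions raised in \cite{Z}. We do not improve the main term $\log d$ in the exponent of $\Delta_{d+1,d}$, and we gain nothing for triangles. Nor do we settle Schmidt's problem \cite{S} of finding, among $n$ points of the unit square, four whose convex hull has area $o(1/n)$. Our last result shows that the pigeonhole step in our argument cannot be improved in general. For subspaces $L,L'$ let $s(L,L')$ be the volume of the parallelepiped spanned by an orthonormal basis of $L$ together with one of $L'$.

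\begin{prop}\label{sharp}
Let $k\le d$ be a divisor of $d+1$. For every $N\ge2$ there are
\begin{itemize}
\item[(i)] $N$ subspaces of dimension $k$ in $\R^{d+1}$ such that $s(L,L')\gtrsim N^{-\frac1{d+1-k}}$ for any two of them,
\item[(ii)] $N$ segments in $[0,1]^2$ such that the convex hull of any two has area $\gtrsim N^{-1/2}$.
\end{itemize}
\end{prop}

Taking $N=\binom n2$ in (ii), we see that Schmidt's problem cannot be solved by treating the segments spanned by the point set as an arbitrary family of that size.

\medskip
{\em Notation.} We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on $d$. The constants $c$ and $C$ may change from line to line.

\section{Proof of Theorem \ref{main}}

As in \cite{Z}, we pass from points to vectors. For $x\in[0,1]^d$ put $\tilde x=(x,1)\in\R^{d+1}$. For a set $A=\{x_1,\dots,x_k\}\subset[0,1]^d$ with $k\le d+1$ define
$$
L(A)=\operatorname{span}(\tilde x_1,\dots,\tilde x_k),\qquad V(A)=|\tilde x_1\wedge\dots\wedge\tilde x_k|.
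$$
Adding a point $y$ to $A$ multiplies this volume by a distance:
\begin{equation}\label{add}
V(A\cup\{y\})=V(A)\operatorname{dist}(\tilde y,L(A)).
\end{equation}

\begin{prop}\label{compare}
We have $\Vol_{k-1}(\conv A)\le V(A)\lesssim\Vol_{k-1}(\conv A)$.
\end{prop}

\begin{proof}
Subtract $\tilde x_1$ from the other vectors. This shows that $V(A)$ equals $(k-1)!\Vol_{k-1}(\conv A)$ times the distance from $\tilde x_1$ to the span of the vectors $(x_i-x_1,0)$. That distance is at least $1$ because of the last coordinate, and it is at most $|\tilde x_1|\le\sqrt{d+1}$.
\end{proof}

Say that a unit vector $v$ is \emph{$\theta$-close} to a subspace $L$ if $|v-u|\le\theta$ for some unit vector $u\in L$. The first lemma is a continuous version of the counting bound for partial spreads in finite geometry.

\begin{lemma}\label{pigeon}
Let $k\le d$ and $m\le\min(N,d+1)$. Among any $N$ subspaces of dimension $k$ in $\R^{d+1}$ there are $m$ to which a common unit vector is $\theta$-close, where $\theta\lesssim N^{-\frac1{d+1-k}}$.
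\end{lemma}

\begin{proof}
Give $S^d$ its uniform probability measure. A subspace of dimension $k$ meets $S^d$ in a great sphere of codimension $d+1-k$. Hence for $0<\theta\le2$ the unit vectors $\theta$-close to it have measure at least $c\theta^{d+1-k}$. Choose $\theta$ with $Nc\theta^{d+1-k}=m$. If $\theta>2$, any unit vector works. Otherwise a random unit vector is $\theta$-close to at least $m$ of the subspaces on average, so some unit vector is.
\end{proof}

\begin{lemma}\label{glue}
Let $A_1,\dots,A_m\subset[0,1]^d$ be disjoint non-empty sets of total size at most $d+1$. If some unit vector is $\theta$-close to every $L(A_i)$, then
$$
V(A_1\cup\dots\cup A_m)\le(2\theta)^{m-1}V(A_1)\cdots V(A_m).
$$
\end{lemma}

\begin{proof}
If some $V(A_i)$ vanishes, both sides are zero. Otherwise choose unit vectors $u_i\in L(A_i)$ with $|u_i-u_1|\le2\theta$, and extend each $u_i$ to an orthonormal basis of $L(A_i)$. The wedge product of the vectors $\tilde x$, $x\in A_i$, is $\pm V(A_i)$ times the wedge product of this basis. So the left hand side equals $V(A_1)\cdots V(A_m)$ times the norm of the wedge product of all the basis vectors. The last product does not change if we replace $u_i$ by $u_i-u_1$ for $i=2,\dots,m$. After the replacement $m-1$ factors have length at most $2\theta$ and the rest have length $1$. Hadamard's inequality finishes the proof.
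\end{proof}

We can now prove the theorem. Put
$$
\Lambda=\Delta_{k,d}(n)^m\,n^{-\frac{m-1}{d+1-k}}.
$$
We first show that every $Y\subset[0,1]^d$ with $|Y|\ge(k+1)n$ contains a set $B$ of size $mk$ with $V(B)\lesssim\Lambda$. As long as at least $n$ points of $Y$ remain, we can remove $k$ of them spanning a simplex of volume at most $\Delta_{k,d}(n)$. By Proposition \ref{compare}, this produces disjoint sets $A_1,\dots,A_n$ of size $k$ with $V(A_i)\lesssim\Delta_{k,d}(n)$. If some $V(A_i)$ is zero, let $B$ be any superset of $A_i$ of size $mk$ in $Y$. Otherwise each $L(A_i)$ has dimension $k$. Lemma \ref{pigeon} then selects $m$ of the sets, and by Lemma \ref{glue} their union $B$ satisfies $V(B)\lesssim\Lambda$. This proves the case $r=0$.

Now let $r\ge1$ and let $X\subset[0,1]^d$ have at least $(mk+k+1)n$ points. Applying the previous paragraph repeatedly, we find disjoint sets $B_1,\dots,B_n\subset X$ of size $mk$ with $V(B_i)\lesssim\Lambda$. Pick a point $y_i$ in each $B_i$. Cut $[0,1]^d$ into $q^d$ equal cubes, where $q=\lfloor((n-1)/r)^{1/d}\rfloor$. We have $q\ge1$ since $r\le d\le n-1$, and so $q\gtrsim n^{1/d}$. As $rq^d<n$, one cube contains $r+1$ of the chosen points. After relabelling, these are $y_1,\dots,y_{r+1}$.

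Add $y_2,\dots,y_{r+1}$ to $B_1$ one at a time. At each step the current span contains $\tilde y_1$, so by (\ref{add}) the volume is multiplied by at most $|y_i-y_1|\lesssim n^{-1/d}$. The resulting set has $mk+r$ points and its volume $V$ is $\lesssim\Lambda n^{-r/d}$. By Proposition \ref{compare} this gives (\ref{eqmain}).

\section{Proofs of corollaries}

Call a number $\delta\ge0$ \emph{admissible} for $k$ if $\Delta_{k,d}(n)\lesssim n^{-\delta}$. Let $2\le k\le d+1$ and $a=\lfloor k/2\rfloor$. We apply Theorem \ref{main} to simplices with $a$ vertices, taking $m=2$ and $r=k-2a$. If $\frac{a-1}d+\gamma$ is admissible for $a$, it follows that
\begin{equation}\label{rec}
2\left(\frac{a-1}d+\gamma\right)+\frac1{d+1-a}+\frac{k-2a}d=\frac{k-1}d+2\gamma+\frac{a-1}{d(d+1-a)}
\end{equation}
is admissible for $k$. The packing bound allows $\gamma=0$, which proves Corollary \ref{cor1}. The example after it follows from (\ref{zak}) with $\ell=5$, since $\frac3{10}+\frac19+\frac{33}{20}=\frac{371}{180}$.

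For Corollary \ref{cor2}, set $T(1)=0$. The definition of $T$ gives $T(k)=2T(a)+a-1$. The last term in (\ref{rec}) is at least $(a-1)/d^2$, so by induction $\frac{k-1}d+\frac{T(k)}{d^2}$ is admissible for $k$. To estimate $T(k)$, write $\log_2k=j+x$ with $j$ an integer and $0\le x<1$. Then
$$
T(k)\ge\sum_{i=1}^j2^{i-1}\left(\frac k{2^i}-2\right)\ge\frac{jk}2-2^{j+1}=\frac k2\left(\log_2k-x-2^{2-x}\right).
$$
The function $x+2^{2-x}$ is convex and takes the values $4$ and $3$ at the ends of $[0,1]$. It is therefore at most $4$ on this interval, and $T(k)\ge\frac k2\log_2\frac k{16}$.

\section{Well-distributed sets}

We begin with the upper bound in Theorem \ref{hom}. The argument is the projection from \cite{Z}, applied only to the points near the span of the first simplex. A well-distributed set has many such points, and using them removes the cost of the long edge.

Let $X$ be well-distributed and put $a=\lfloor k/2\rfloor\ge2$. Choose $A\subset X$ of size $a$ within distance $C/q$ of the centre of the cube. Then $V(A)\lesssim q^{-(a-1)}$ by (\ref{add}). If $V(A)=0$ we are done, so assume that the affine hull $F$ of $A$ has dimension $a-1$. For large $q$, the intersection of $F$ with the cube contains an $(a-1)$-dimensional ball of radius $1/4$. Each cell meets $F$ in a set of $(a-1)$-dimensional volume $\lesssim q^{-(a-1)}$. Hence $F$ meets $\gtrsim q^{a-1}$ cells, and $\gtrsim q^{a-1}$ points of $X\setminus A$ lie within distance $\sqrt d/q$ of $F$.

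Let $\pi$ be the orthogonal projection along $F$. It sends these points into a ball of radius $\sqrt d/q$ in $\R^{d+1-a}$. By the pigeonhole principle, some $k-a$ of them, say $y_1,\dots,y_{k-a}$, satisfy
$$
|\pi(y_i)-\pi(y_1)|\lesssim q^{-1}q^{-\frac{a-1}{d+1-a}}=n^{-\frac1{d+1-a}}.
$$
By (\ref{add}), adding $y_1$ to $A$ multiplies $V$ by at most $\operatorname{dist}(y_1,F)\lesssim q^{-1}$. From then on the span contains $\tilde y_1$ and every vector $(v,0)$ with $v$ parallel to $F$. So each further point $y_i$ multiplies $V$ by at most $|\pi(y_i)-\pi(y_1)|$. We obtain a $k$-vertex simplex of volume $\lesssim n^{-\delta}$, where
$$
\delta=\frac ad+\frac{k-a-1}{d+1-a}\ge\frac{k-1}d+\frac{(k-a-1)(a-1)}{d^2}.
$$
Finally, $(k-a-1)(a-1)=\lfloor(k-2)^2/4\rfloor\ge k^2/16$ for all $k\ge4$.

\medskip
For the lower bound we replace the usual deletion argument by the local lemma. We use the following form of it, see \cite{MR}. Suppose that each of finitely many events depends on some subset of a family of independent random variables. Suppose also that for each event $E$, the probabilities of the events sharing a variable with $E$, including $E$ itself, sum to at most $1/8$. Then with positive probability none of the events occurs.

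\begin{lemma}\label{prob}
Let $x\in[0,1]^d$ be fixed, and let $y_2,\dots,y_k$ be independent uniform points of $[0,1]^d$. The probability that $x,y_2,\dots,y_k$ span a simplex of volume at most $t$ is $\lesssim t^{d-k+2}$.
\end{lemma}

\begin{proof}
Put $p=d-k+2$, and let $h_i$ be the distance from $y_i$ to the affine hull of the preceding points. The volume equals $h_2\cdots h_k/(k-1)!$. Given the preceding points, the probability that $h_i\le s$ is $\lesssim s^{d-i+2}$. For $i<k$ this exponent exceeds $p$, so the conditional expectation of $h_i^{-p}$ is bounded. Integrating over $y_k$ first and then over the other points in reverse order, we bound the required probability by $Ct^p\,\mathbb E(h_2\cdots h_{k-1})^{-p}\lesssim t^p$.
\end{proof}

Choose a uniform random point in each cell, independently. For a set $\sigma$ of $k$ cells let $E_\sigma$ be the event that their points span a simplex of volume at most $t$. The uniform measure on the cube is the average of the uniform measures on the $n$ cells. So by Lemma \ref{prob}, every cell $Q$ satisfies
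$$
\sum_{\sigma\ni Q}\Pr(E_\sigma)\lesssim n^{k-1}t^{d-k+2}.
$$
If $t=cn^{-\frac{k-1}{d-k+2}}$ with $c$ small, this sum is at most $1/(8k)$. Each event involves $k$ cells, so the local lemma gives a well-distributed set in which no $E_\sigma$ occurs. This completes the proof of Theorem \ref{hom}.

\section{Proof of Proposition \ref{sharp}}

The construction is familiar from space-time coding, see \cite{SRS}. It rests on a standard consequence of the classification of central simple algebras over $\mathbb Q$, see \cite{Re}: for every $k$ there is a central division algebra $D$ over $\mathbb Q$ with $D\otimes\R\cong M_k(\R)$. An order of $D$ embeds as a lattice $\Gamma_k\subset M_k(\R)$. The determinant of a non-zero element of the order is its reduced norm, which is a non-zero integer. For large $q$, let $\mathcal M$ be the set of matrices in $q^{-1}\Gamma_k$ with all entries in $[0,1]$. Then $|\mathcal M|\gtrsim q^{k^2}$, and
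\begin{equation}\label{sep}
|\det(M-M')|\ge q^{-k}\quad\text{for distinct }M,M'\in\mathcal M.
\end{equation}

For (i), write $d+1=k(\ell+1)$. To each tuple $(M_1,\dots,M_\ell)\in\mathcal M^\ell$ we associate the subspace
$$
L=\{(x,M_1x,\dots,M_\ell x):x\in\R^k\}.
$$
The images of the standard basis vectors form a basis of $L$, and they span a parallelepiped of volume between $1$ and $C$. Suppose that the tuples of $L$ and $L'$ differ in position $i$, and put their two bases side by side in a $(d+1)\times2k$ matrix. The minor formed by the first block of $k$ rows and the block containing $M_i$ equals $\pm\det(M_i-M_i')$. The volume spanned by the $2k$ columns is at least the absolute value of any such minor, so (\ref{sep}) gives $s(L,L')\gtrsim q^{-k}$. There are $\gtrsim q^{k^2\ell}$ subspaces, so we get at least $N$ of them with $q^k\lesssim N^{1/(k\ell)}$. Since $k\ell=d+1-k$, this proves (i).

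For (ii), use the same lattice construction with $2\times2$ matrices, and view the columns $u,v$ of each $M\in\mathcal M$ as the endpoints of a segment in $[0,1]^2$. Discarding the $O(q^2)$ matrices with $u=v$ leaves $\gtrsim q^4$ segments. Take two of them, $uv$ and $u'v'$. Their convex hull contains the segments $uu'$ and $vv'$, so its area is at least $\frac12|\det(u-u',v-v')|$. By (\ref{sep}) this is at least $\frac12q^{-2}$. Choosing $q$ to be a large constant multiple of $N^{1/4}$ finishes the proof.

\end{document}
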